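\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\SORT}{k\mbox{-}\mathrm{SORT}}

\title{An Elementary Proof that Random Committees Are Representative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee of $k$ voters is drawn by lot and settles a list of binary issues by majority. Meir, Sandomirskiy, and Tennenholtz proved that, in a large population, its worst-case social cost is $1+\Theta(1/\sqrt{k})$ times the optimum. Their proof uses a case analysis, Hoeffding's inequality for sampling without replacement, and the Berry--Esseen theorem.

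We give a short proof that needs none of these and strengthens both of their explicit bounds. The upper bound is the product of Markov's and Chebyshev's inequalities. The lower bound follows by drawing the population at random and inspecting the sign of one derivative.

Separately, we prove their theorem on the worst-case optimality of this rule by a symmetry argument, without assuming that competing committees vote issue by issue.
\end{abstract}

\section{Introduction}\label{sec_intro}
Why does a society lose only a fraction of order $1/\sqrt{k}$ when it hands its decisions to $k$ random members? How much probability theory does it take to see this?

\citet{MST} study a population of $n$ voters facing $m$ binary issues. A voter pays one unit for each issue decided against her. Under $k$-sortition, a uniformly random committee of size $k$ decides every issue by majority. The approximation ratio $\AR_{n,m}(\SORT)$ compares the expected total cost with the least possible cost, for the worst preferences. Their main result is the following pair of bounds:\footnote{This is Theorem~2 of the 2020 arXiv version, to which all our comparisons refer.}
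\begin{align}
\AR_{n,m}(\SORT)&\leq 1+\frac{6e^{-1/2}}{\sqrt{k}} &&\text{for all } n\geq k, \label{eq_old_upper}\\
\AR_{n,m}(\SORT)&\geq 1+\frac{2\Phi(-1)}{\sqrt{k}}-\frac{2}{k} &&\text{for all } n\geq 2(k+1)^2. \label{eq_old_lower}
\end{align}
Throughout, $\Phi$ is the standard normal distribution function.

Each bound has an obstacle. In~\eqref{eq_old_upper}, the optimal cost on an issue is proportional to the share $p$ of the minority, which can be tiny. The original proof therefore splits at $p=1/6$. It applies Chebyshev's inequality below this threshold and Hoeffding's inequality above it, maximizes over $p$, and reconciles the two estimates. In~\eqref{eq_old_lower}, the votes of the committee members are dependent, and the constant is a Gaussian tail. The original proof compares the hypergeometric law with a shifted binomial law, invokes the Berry--Esseen theorem, and tracks the errors from the shift, the normal approximation, and the rounding of the minority size. Our aim is to avoid all these steps.

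\subsection{Our results}
We prove that for all $m$ and all $k\leq n$,
$$\left(1-\frac{k}{n}\right)\left(1+\frac{2\Phi(-1)}{\sqrt{k}}\right)\leq \AR_{n,m}(\SORT)\leq 1+\sqrt{\frac{8}{k}}$$
(Theorem~\ref{th_main}). This gives~\eqref{eq_old_upper} with the constant $2.83$ in place of $3.64$, and~\eqref{eq_old_lower} already for $n\geq k^2$ (Corollary~\ref{cor_original}).

For the upper bound, we estimate the probability of a wrong decision twice and \emph{multiply} the estimates. Each contributes a factor $p$, so their geometric mean has exactly the factor $p$ that we need. No cases or maximization remain.

For the lower bound, we let the \emph{population} be random. The votes in the committee are then independent, and there is nothing to round. As a function of the log-odds of a single vote, the probability of a wrong majority lies above a Gaussian tail with no error term (Lemma~\ref{lm_gauss}). We prove this from scratch, without a limit theorem or an estimate of a binomial coefficient.

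\citet[Theorem~5]{MST} also show that no distance-based committee rule with issue-by-issue voting beats $k$-sortition in the worst case. We add a short proof of this fact, which allows the committee to vote in any way (Theorem~\ref{th_optimal}).

\paragraph{Structure of the paper}
Section~\ref{sec_model} fixes the notation. Section~\ref{sec_main} treats the approximation ratio, and Section~\ref{sec_optimal} treats optimality; neither theorem relies on the other. Section~\ref{sec_discussion} comments on the scope of the arguments. The text outlines each proof, and Appendices~\ref{app_main} and~\ref{app_optimal} give them in full.

\subsection{Related literature}
Other work on the cost of sortition considers more general spaces. \citet{AFP} show that the coordinate-wise median of $\Theta(\varepsilon^{-2})$ sampled agents is a $(1+\varepsilon)$-approximation in $\ell_1$ as $n\to\infty$, using a beta limit law for the rank of the sample median. \citet{CMP} allow finitely many alternatives in any metric space. Their upper bound for uniform selection also has two cases, handled by Serfling's inequality and by a hypergeometric tail estimate. \citet{BFPV} cover metric spaces of bounded dimension. These results aim at generality and are not stated with the constants of~\eqref{eq_old_upper} and~\eqref{eq_old_lower}.

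\paragraph{Majorities of independent votes}
With independent votes, the one-issue problem is the same as comparing the limiting error of the $k$-nearest-neighbor classifier with the Bayes error. \citet{Devroye} found the asymptotically best constant $0.3399\ldots$ for that problem. Bounds of order $1/\sqrt{k}$ from moment inequalities are classical there, and our upper bound is in that tradition. So is the representation of a majority by the median of uniform variables, which we borrow; see \citet[Chapter~5]{DGL}.

Gaussian lower bounds on binomial tails are due to \citet{Slud}, with refinements for central tails by \citet{Telgarsky}. Lemma~\ref{lm_gauss} is a variant chosen for the brevity of its proof. Comparing tails through a monotone ratio of densities is a standard device; \citet{HD} use it to bound beta tails by Gaussian ones from above. In the log-odds variable, it gives the opposite direction. Averaging over random instances is the easy half of the principle of \citet{Yao}, and the reduction from even to odd committees is folklore. Our contribution is to combine these elementary devices into a proof of the full finite-population theorem.

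\section{The model}\label{sec_model}
We use the model of \citet{MST}. A preference profile is a matrix $X\in\{0,1\}^{n\times m}$ whose entry $x_{i,j}$ is the alternative that voter $i\in[n]$ supports on issue $j\in[m]$. Write $x_i$ for row $i$ and $d$ for the Hamming distance. The social cost of an outcome $z\in\{0,1\}^m$ is
$$\SC_X(z)=\sum_{i\in[n]}d(x_i,z).$$
A voting rule $f$ assigns to each profile a possibly random outcome $f(X)$.

\begin{definition}[approximation ratio]
With the conventions $0/0=1$ and $c/0=+\infty$ for $c>0$,
$$\AR_{n,m}(f)=\max_{X\in\{0,1\}^{n\times m}}\frac{\E\,\SC_X(f(X))}{\min_z \SC_X(z)}.$$
\end{definition}

\begin{example}[the cost of one issue]
Suppose that a fraction $p\leq 1/2$ of the voters support alternative $1$ on some issue, and that the rule selects $1$ with probability $q$. This issue contributes $np$ to the optimal cost. Its contribution to the expected cost of the rule is
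\begin{equation}\label{eq_cost}
n\big(p(1-q)+(1-p)q\big)=n\big(p+(1-2p)q\big).
\end{equation}
\end{example}

\section{Two moments and one derivative are enough}\label{sec_main}
\begin{definition}[$\SORT$: $k$-sortition]
Draw $C$ uniformly from the $k$-element subsets of $[n]$. On each issue, follow the majority of $C$, and toss a fair coin if $C$ is tied.
\end{definition}

We need one fact about independent votes. Let $Q_k(p)$ be the probability that the majority of $k$ independent Bernoulli$(p)$ votes is $1$, with ties broken by a fair coin.

\begin{lemma}\label{lm_gauss}
If $t\geq 0$ and $p=1/(1+e^{2t})$, then $Q_k(p)\geq\Phi\big(-t\sqrt{k+1}\big)$.
\end{lemma}
\begin{proof}[Proof sketch (see Appendix~\ref{app_main})]
It suffices to treat odd $k$. The difference of the two sides vanishes at $t=0$ and at infinity, and its derivative can change sign only from plus to minus.
\end{proof}

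\begin{theorem}\label{th_main}
For all $m\geq 1$ and $1\leq k\leq n$,
\begin{equation}\label{eq_main}
\left(1-\frac{k}{n}\right)\left(1+\frac{2\Phi(-1)}{\sqrt{k}}\right)\leq \AR_{n,m}(\SORT)\leq 1+\sqrt{\frac{8}{k}}.
\end{equation}
\end{theorem}
\begin{proof}[Proof sketch (see Appendix~\ref{app_main})]
In the notation of~\eqref{eq_cost}, Markov's inequality gives $q\leq 2p$ and Chebyshev's gives $(1-2p)^2q\leq 4p/k$. Their product is the upper bound. For the lower bound, fill the profile with independent Bernoulli entries, count only the costs of the $n-k$ voters outside the committee, and apply Lemma~\ref{lm_gauss} with $t=1/\sqrt{k+1}$.
\end{proof}

\begin{corollary}[the bounds of Meir, Sandomirskiy, and Tennenholtz]\label{cor_original}
Since $\sqrt8<3<6e^{-1/2}$, the theorem implies~\eqref{eq_old_upper}. The second factor on the left of~\eqref{eq_main} is at most $2$, so
$$\AR_{n,m}(\SORT)\geq 1+\frac{2\Phi(-1)}{\sqrt{k}}-\frac{2k}{n}.$$
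This implies~\eqref{eq_old_lower} whenever $n\geq k^2$, and in particular for $n\geq 2(k+1)^2$.
\end{corollary}

\section{Optimality of sortition follows from symmetry}\label{sec_optimal}
We now compare $k$-sortition with rules that know the distance between every two voters. Let $X|_C$ consist of the rows of $X$ indexed by $C$, in their original order.

\begin{definition}[distance-based $k$-committee rules]
Such a rule draws a set $C\subset[n]$ of size $k$ together with a map $h\colon\{0,1\}^{k\times m}\to\{0,1\}^m$, and outputs $h(X|_C)$. For given $n$ and $m$, the law of $(C,h)$ depends on $X$ only through the matrix $\big(d(x_i,x_{i'})\big)_{i,i'\in[n]}$.
\end{definition}
Any coins tossed by the committee are included in the draw of $h$. We do not require $h$ to treat the issues separately.

\begin{theorem}\label{th_optimal}
If $g$ is a distance-based $k$-committee rule and $m=n!$, then
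$$\AR_{n,m}(g)\geq \AR_{n,1}(\SORT).$$
\end{theorem}
Summing over issues gives $\AR_{n,m}(\SORT)\leq\AR_{n,1}(\SORT)$ for every $m$. Hence $k$-sortition is worst-case optimal in this class when the number of issues is unrestricted.

\begin{proof}[Proof sketch (see Appendix~\ref{app_optimal})]
Use all rearrangements of a worst one-issue profile as the issues. Shuffle the issues and relabel their alternatives at random, which changes no distance. If the committee's votes on two issues are complementary, any rule errs on one of the two in expectation. Disjoint pairs of this kind cover all the issues on which the committee's majority can err.
\end{proof}

\section{Discussion}\label{sec_discussion}
The upper bound uses only two properties of the lottery over $k$-element committees: each voter serves with probability $k/n$, and each pair serves with probability at most $(k/n)^2$. It therefore holds unchanged for stratified sampling with exactly proportional quotas.

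We have not optimized the constant $\sqrt8$. In the lower bound, the choice $t=s/\sqrt{k+1}$ gives
$$\sup_n\AR_{n,m}(\SORT)\geq 1+\frac{2s\Phi(-s)}{\sqrt{k+1}}\qquad\text{for every } s>0.$$
The largest value of the numerator is the constant $0.3399\ldots$ of \citet{Devroye}.

Ignoring the costs of the committee members makes the lower bound in~\eqref{eq_main} informative only when $n$ exceeds a constant multiple of $k^{3/2}$. Some restriction on $n$ is unavoidable, because the ratio equals $1$ at $n=k$.

\appendix

\section{Proofs for Section~\ref{sec_main}}\label{app_main}

\begin{proof}[Proof of Lemma~\ref{lm_gauss}]
For even $k$, discarding a random vote preserves a strict majority and breaks a tie fairly, so $Q_k=Q_{k-1}$. As the claim for $k-1$ is stronger, we may assume that $k=2r+1$.

Take independent uniform $U_1,\ldots,U_k\in[0,1]$, and let vote $i$ be $1$ when $U_i\leq p$. The majority is $1$ exactly when the median of the $U_i$ is at most $p$. The median has $r$ points on each side, so its density $Q_k'(p)$ is proportional to $(p(1-p))^r$. For $p=1/(1+e^{2t})$ we have
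$$\frac{dp}{dt}=-2p(1-p),\qquad p(1-p)=\frac{1}{4\cosh^2 t}.$$
Hence $F(t)=Q_k(p)-\Phi\big(-t\sqrt{k+1}\big)$ satisfies
$$F'(t)=a\,e^{-(k+1)t^2/2}-b\,(\cosh t)^{-(k+1)}$$
with constants $a,b>0$ whose values do not matter.

Thus $F'(t)$ has the sign of $a\big(e^{-t^2/2}\cosh t\big)^{k+1}-b$. This expression decreases on $[0,\infty)$, because the logarithmic derivative of $e^{-t^2/2}\cosh t$ is $\tanh t-t\leq0$. So, for any $t\geq0$, either $F'\geq0$ on $[0,t]$ or $F'\leq 0$ on $[t,\infty)$. Since $F(0)=\frac12-\frac12=0$ and $F(\infty)=0$, we get $F(t)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
\textbf{The upper bound.}
Fix a profile and an issue. Label the alternatives so that a fraction $p\leq1/2$ of the voters support $1$, and let $\xi$ count these voters in the committee. Each voter serves with probability $k/n$, and any two serve together with probability $\frac{k(k-1)}{n(n-1)}\leq(k/n)^2$. So $\xi$ is a sum of nonpositively correlated indicators, and its variance satisfies $\V\xi\leq\E\xi=kp$.

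Let $q$ be the probability that the committee selects $1$. This event requires $\xi\geq k/2$, so Markov's and Chebyshev's inequalities give
$$q\leq 2p\qquad\text{and}\qquad (1-2p)^2\,q\leq\frac{4p}{k}.$$
Multiplying them and taking square roots, we obtain
$$(1-2p)\,q\leq p\sqrt{8/k}.$$
By~\eqref{eq_cost}, the expected cost on this issue is at most $1+\sqrt{8/k}$ times its optimal cost $np$. Summing over the issues proves the upper bound.

\medskip\noindent\textbf{The lower bound.}
Put $t=1/\sqrt{k+1}$, $p=1/(1+e^{2t})$, and $q=Q_k(p)$. Let the entries of $X$ be independent Bernoulli$(p)$ variables, and let $z$ be the outcome of $k$-sortition. For each realization of $X$, the optimal cost is at most $\SC_X(0)$, whose mean is $nmp$. Therefore
$$\E\,\SC_X(z)\leq \AR_{n,m}(\SORT)\cdot nmp.$$
Given the committee, $z_j$ equals $1$ with probability $q$ and is independent of $x_{i,j}$ for every non-member $i$. The two disagree with probability $p+(1-2p)q$. Counting only non-members,
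$$\E\,\SC_X(z)\geq (n-k)\,m\,\big(p+(1-2p)q\big).$$
Since $(1-2p)/p=e^{2t}-1$, the last two displays yield
$$\AR_{n,m}(\SORT)\geq\left(1-\frac kn\right)\big(1+(e^{2t}-1)\,q\big).$$
Finally, $q\geq\Phi(-1)$ by Lemma~\ref{lm_gauss}, and
\[
e^{2t}-1\geq 2t+2t^2=2\,\frac{\sqrt{k+1}+1}{k+1}\geq 2\,\frac{\sqrt{k}+1}{k+\sqrt k}=\frac{2}{\sqrt k}.\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec_optimal}}\label{app_optimal}

\begin{proof}[Proof of Theorem~\ref{th_optimal}]
Take a worst one-issue profile for $\SORT$, labeled so that $s\leq n/2$ voters support $1$. If $s=0$, then $\AR_{n,1}(\SORT)=1$ and there is nothing to prove. Otherwise, let the columns of $X$ be the images of this profile under all $m=n!$ permutations of the voters. Every vector with $s$ ones appears equally often, the optimal cost is $ms$, and
\begin{equation}\label{eq_linear}
\SC_X(z)=ms+(n-2s)\sum_{j\in[m]} z_j.
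\end{equation}
For a fixed committee $C$, let $z^C$ be the outcome of its majority vote on $X$. The votes of $C$ in a uniformly random column are distributed as those of a random committee in the one-issue profile. Hence
\begin{equation}\label{eq_majority}
\E\,\SC_X(z^C)=ms\cdot\AR_{n,1}(\SORT).
\end{equation}

Consider the group of maps of $\{0,1\}^m$ that permute the coordinates and flip some of them. It acts on profiles row by row and preserves distances. Let $\sigma$ be a uniformly random element of this group. Then $\sigma X$ has optimal cost $ms$, and the pair $(C,h)$ that $g$ draws at $\sigma X$ is independent of $\sigma$. Condition on this pair, and put
$$Y=X|_C,\qquad w=\sigma^{-1}\big(h(\sigma Y)\big).$$
The cost of $g$ at $\sigma X$ equals $\SC_X(w)$. By~\eqref{eq_linear} and~\eqref{eq_majority}, it suffices to show that
\begin{equation}\label{eq_goal}
\sum_{j\in[m]}\E\,w_j\geq\sum_{j\in[m]}\E\,z^C_j.
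\end{equation}

Call issues $j$ and $j'$ \emph{opposite} if their columns in $Y$ are complementary. The involution $\tau$ that swaps these two coordinates and flips both satisfies $\tau Y=Y$. Replacing $\sigma$ by $\sigma\tau$ preserves its law and turns $w$ into $\tau w$. Therefore, for opposite issues,
\begin{equation}\label{eq_pair}
\E\,w_j+\E\,w_{j'}=1=\E\,z^C_j+\E\,z^C_{j'}.
\end{equation}

A vector in $\{0,1\}^k$ with $\ell\geq k/2$ ones and its complement occur as columns of $Y$ with multiplicities
$$s!\,(n-s)!\binom{n-k}{s-\ell}\qquad\text{and}\qquad s!\,(n-s)!\binom{n-k}{s-k+\ell},$$
where binomial coefficients outside their range are zero. The first number is at most the second, since $s-\ell\leq s-k+\ell$ and these indices sum to $2s-k\leq n-k$. The numbers are equal if $\ell=k/2$. So there are disjoint pairs of opposite issues covering every issue on which at least half of $C$ supports $1$. Each pair contributes equally to the two sides of~\eqref{eq_goal}, by~\eqref{eq_pair}. On each remaining issue, $z^C_j=0\leq w_j$. This proves~\eqref{eq_goal}.
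\end{proof}

\end{document}
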